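# Borrowing without Inflation: The Exact Power Envelope for Model-Lean Tests with Nonexchangeable Historical Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Historical controls are widely held to add power to a randomized trial only at the price of type I error. We determine how much power they add against nonparametric alternatives when the level must hold in finite samples for every historical distribution. The control distribution is any continuous law, and the treatment effect lies in a Sobolev ball. The historical population may differ from the concurrent controls by an unknown smooth density ratio of any size. We find the limiting maximin power exactly and approach it with rank randomization tests that do not use this ratio. Every such historical population gives a strict gain. Under latent exchangeability, the historical sample is worth more than its exchangeable members alone. A large historical sample can halve the trial, and cannot do better. When few patients are randomized to control, borrowing improves the minimax separation rate by a power of the sample size. The gain disappears if the drift may be as rough as the effect.

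*Keywords:* Dynamic borrowing; Exchangeability; Minimax testing; Randomization test; Type I error

## 1 Introduction

Dynamic borrowing aims to shrink a trial by using earlier control patients to the extent that they resemble the concurrent ones. The latent exchangeability prior of Alt et al. (2024) makes this assessment patient by patient. Its nonparametric version, the NP-LEAP of Alt et al. (2026), models the historical distribution as

$$H=\gamma F_0+(1-\gamma)G,\tag{1}$$

where $F_0$ is the concurrent control distribution and neither $F_0$ nor $G$ is parametric. Alt et al. (2026) prove posterior consistency. They leave open the control of type I error and the way precision depends on the historical sample size.

Behind both problems lies a question about all borrowing methods: *once type I error is controlled without trusting the historical data, what are those data still worth?* The accepted answer is "nothing" (Kopp-Schneider et al., 2020). That answer rests on the existence of a uniformly most powerful test, as when the form and direction of the effect are specified in advance. A model-lean analysis does not specify them. In the trial that motivated the NP-LEAP, for example, the survival curves separate late.

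We show that the answer is then different, and we compute it. Comparing the blinded trial with the historical controls suggests the shape of the effect, and the randomized comparison checks that suggestion. A misleading suggestion cannot inflate the level. A useful one does not require exchangeability, because smooth drift hardly disturbs the fine features of the effect, which are the hardest to detect.

### 1.1 Related Work

Kopp-Schneider et al. (2020, 2024) show that borrowing typically gives no power gain at a fixed level. Known ways around this use covariates (Schuler et al., 2022) or guarantee the level only within a bound on the drift (Kimura and Tamano, 2026). We use neither device. The closest work on trials is that of Zhu et al. (2025), who point out that re-randomizing the trial gives an exact test for any statistic involving external controls. They study power under exchangeability and by simulation. We use the same calibration and determine the optimal power.

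Exact minimax power over Sobolev balls is due to Ermakov (1990) and Ingster; see Ingster and Suslina (2003). Our spectral weights are theirs, and our localized prior follows Golubev and Nussbaum (1990). Kim et al. (2022) prove that two-sample permutation tests are rate optimal.

Gerber and Polyanskiy (2024) ask which of two sampled distributions generated a third sample. The geometric mean of sample sizes in our Theorem 2 parallels their trade-off, and our cross-product statistic is related to theirs. They do not treat fixed drift or exact power. The idea of steering a test by statistics that are independent of it under the null appears in Läuter (1996) and Cai et al. (2019).

### 1.2 Contributions

Our main result is the exact power envelope for every allocation ratio, historical sample size ratio and smooth drift (Theorem 1). Its converse covers all Bayesian and frequentist rules. To our knowledge, it is the first sharp result showing a gain from nonexchangeable controls under strict error control and without covariates. We also show that a condition on the drift is necessary (Proposition 2), and that the gain can be polynomial (Theorem 2).

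Section 2 poses the problem. Section 3 gives the test and the results, Section 4 gives design calculations, and Section 5 discusses their scope. Full proofs are in the Supplement.

## 2 Setting and Scientific Questions

Each of $n$ patients is independently assigned to treatment ($A=1$) with probability $p$, or to control with probability $q=1-p$. Outcomes are real, with distributions $F_1$ and $F_0$ in the two arms. An independent historical sample of size $n_0$ is drawn from $H$. Fix $\alpha\in(0,1)$. A test $\phi$ is **valid** if $E\phi\le\alpha$ whenever $F_1=F_0$, *for every* $H$.

Under the alternative, assume that $F=pF_1+qF_0$ is continuous, so that $F(Y)$ is uniform in the trial. Define the **effect** $u$ and the **drift** $r$ on this quantile scale by

$$u\circ F=\frac{d(F_1-F_0)}{dF},\qquad r\circ F\propto\frac{dH}{dF_0},\qquad \int_0^1r=1 .$$

Equivalently, $P\{A=1\mid F(Y)=x\}=p+pq\,u(x)$, and the transformed historical outcomes have density

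$$h=r(1-pu)/Z,\qquad Z=\textstyle\int r(1-pu).\tag{2}$$

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2[0,1]$. Fix an integer $s\ge1$ and a radius $R>0$, and let $\mathcal W^s$ be the $L^2$ Sobolev space of order $s$.

A drift is **smooth** if it is positive on $(0,1)$ and belongs to $\mathcal W^s$ on every compact subinterval. Full exchangeability is $r\equiv1$. When $u=0$, model (1) says that $r\ge\gamma$, and a historical hazard ratio $\theta$ gives the smooth drift $r(x)=\theta(1-x)^{\theta-1}$.

Let $\mathcal A(r,\rho)$ consist of all triples $(F_1,F_0,H)$ with drift $r$ whose effect $u\in\mathcal W^s[0,1]$ satisfies $\|u^{(s)}\|\le R$ and $\|u\|\ge\rho$. The **power envelope** is

$$\beta_n(r,\rho)=\sup_{\phi\text{ valid}}\ \inf_{\mathcal A(r,\rho)}E\phi .$$

We ask three questions.

1. What is $\beta_n$, and can it be reached without knowing $r$?
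2. What is a partially exchangeable sample worth?
3. How many randomized patients can historical data replace?

## 3 Methodology

### 3.1 Information in a historical sample

For $\mu\ge0$, put

$$a=pq,\qquad b(\mu)=\frac{p^2\mu}{1+\mu},\qquad \iota(\mu)=\{a^2+2a\,b(\mu)\}^{1/2}.$$

When $n_0/n\to\kappa$, the information per trial patient will turn out to be

$$\mathcal I(\kappa,r)=\left\{\int_0^1\frac{dx}{\iota(\kappa r(x))^2}\right\}^{-1/2}.\tag{3}$$

To motivate $\iota$, consider a region with $\mu$ historical patients per trial patient. A rapidly oscillating coefficient of $u$ has two nearly independent estimates there. One, $D$, compares the arms and has information $a$. The other, $V$, compares the blinded trial with the historical sample and has information $b$.

For small effects of unknown sign, the log Bayes factor is built from terms

$$(aD+bV)^2=a^2D^2+2abDV+b^2V^2 .$$

A valid test cannot count the last term, since drift can produce it under the null. It can count the middle term, since $D$ is then centered noise whatever $V$ may be. Deleting the last term lowers the squared information from $(a+b)^2$ to $a^2+2ab$.

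### 3.2 A rank randomization test

Order the trial outcomes, breaking ties without reference to treatment. Let $A_{(i)}$ be the label of $Y_{(i)}$, and put $\xi_i=(A_{(i)}-p)/a$. Let $M_i$ count the historical outcomes in $(Y_{(i-1)},Y_{(i)}]$, where $Y_{(0)}=-\infty$. We identify a vector in $\mathbb R^n$ with the step function that takes its $i$th value on $I_i=((i-1)/n,i/n]$.

Split $[0,1]$ into $K$ equal blocks $B_j$. Let $(e_{jk})_{k\ge1}$ be an orthonormal basis of $L^2(B_j)$ that diagonalizes the Sobolev seminorm. Thus, with $g_{jk}=\langle g,e_{jk}\rangle$,

$$\int_{B_j}(g^{(s)})^2=\sum_k\omega_k^{2s}g_{jk}^2\quad\text{for }g\in\mathcal W^s(B_j),\qquad \omega_k=\pi K\{k+O(1)\}.\tag{4}$$

The eigenvalue estimate follows from the min–max principle, because periodic functions form a subspace of codimension $s$. Set

$$\Omega=\{(4s+1)R^2/\rho^2\}^{1/(2s)},\qquad w_k=\{1-(\omega_k/\Omega)^{2s}\}_+,$$

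$$\hat\mu_j=K\int_{B_j}M,\qquad c(\mu)=\frac{2}{q+(1+p)\mu}.$$

For a small $\delta>0$, call $(j,k)$ a *borrowing index* if $B_j\subset[\delta,1-\delta]$ and $\omega_k>\delta\Omega$. Let $c_{jk}=c(\hat\mu_j)$ at these indices and $c_{jk}=0$ elsewhere. The statistic is

$$T=\sum_{j,k}w_k\,\xi_{jk}\big\{(1-p\hat\mu_jc_{jk})\,\xi_{jk}-c_{jk}M_{jk}\big\}.\tag{5}$$

Let $T^*$ be its value when the labels are redrawn independently from $\mathrm{Ber}(p)$. The test $\phi_{K,\delta}$ rejects if $P(T^*\ge T\mid\text{data})\le\alpha$.

**Proposition 1.** *The test $\phi_{K,\delta}$ is valid for all $n$ and $n_0$.*

*Proof.* If $F_1=F_0$, the labels are independent of all outcomes. Given the outcomes, $T$ and $T^*$ are therefore independent with the same law. ∎

### 3.3 The power envelope

Let $\Phi$ be the standard normal distribution function, let $z_\alpha=\Phi^{-1}(1-\alpha)$, and put

$$C_{s,R}^2=\pi(2s+1)(4s+1)^{-1-1/(2s)}R^{-1/s}.$$

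**Theorem 1.** *Fix $p\in(0,1)$ and a smooth drift $r$. Suppose that $n_0/n\to\kappa\in[0,\infty)$ and $C_{s,R}\,n\rho_n^{2+1/(2s)}\to t\in(0,\infty)$. Then*

$$\beta_n(r,\rho_n)\longrightarrow\beta^*=\Phi\{t\,\mathcal I(\kappa,r)-z_\alpha\}.$$

*More precisely:*

*(a) Let $\epsilon>0$. For $\delta$ small enough and then $K$ large enough,*

$$\liminf_n\inf_{\mathcal A(r_n,\rho_n)}E\phi_{K,\delta}\ge\beta^*-\epsilon$$

*for all smooth drifts $r_n$ that converge to $r$ in $\mathcal W^s$ on compact subintervals of $(0,1)$.*

*(b) Every sequence of valid tests, even one that knows $r$, satisfies*

$$\limsup_n\inf_{\mathcal A(r,\rho_n)}E\phi_n\le\beta^*.$$

*Proof sketch.* Given the outcomes, $T$ is a quadratic polynomial in independent labels. The counts $M_i$ can be coupled with independent geometric variables. The drift is negligible at borrowing indices, and the coefficients $c(\mu)$ minimize the variance while preserving the mean.

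For (b), we place a prior on small oscillating effects. Each alternative is paired with a null that has the same blinded trial distribution and the same $H$. The log likelihood ratio of the two mixtures is asymptotically normal, with variance arbitrarily close to $t^2\mathcal I^2$. Sections A–C of the Supplement give the full proof.

**Remark.** The nulls used in (b) satisfy $dH/dF_0=\{1+o(1)\}\,r\circ F$ uniformly. Requiring the level only under model (1), with a known $\gamma<\inf r$, therefore gives the same envelope.

### 3.4 Latent exchangeability

Without historical data, $\mathcal I=a$. Since $t$ is proportional to $n$, the ratio $\mathcal I/a$ is the factor by which borrowing reduces the required trial size.

**Corollary 1.** *Let $r$ be smooth and $\kappa>0$.*

1. *We have $a<\mathcal I(\kappa,r)\le\iota(\kappa)$, with equality only under full exchangeability.*
2. *If $r\ge\gamma$ with $0<\gamma<1$, then $\mathcal I(\kappa,r)>\iota(\gamma\kappa)$.*
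3. *As $\kappa\to\infty$, $\mathcal I(\kappa,r)$ increases to $p\sqrt{1-p^2}$, whatever $r$ is.*

*Proof.* The function

$$\iota(\mu)^{-2}=\frac{1+\mu}{p^2q\{q+(1+p)\mu\}}$$

is bounded, strictly decreasing and strictly convex. Apply Jensen's inequality, monotonicity and dominated convergence in (3), using $\int r=1$. ∎

The bound $\iota(\gamma\kappa)$ is the information from $\gamma n_0$ fully exchangeable patients under the same validity requirement. So the test, which never classifies a patient, does better than correctly identifying the nonexchangeable patients and discarding them.

Model (1) by itself does not give a gain, however close $\gamma$ is to one.

**Proposition 2.** *Let $n_0$ and $\rho_n$ be as in Theorem 1, and fix $\epsilon>0$. Suppose that power is minimized also over all smooth drifts with $\|r-1\|_\infty\le\epsilon$ and $\|r^{(s)}\|\le pR$. Then the maximin power of valid tests tends to $\Phi(ta-z_\alpha)$.*

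Thus a large fixed smooth drift leaves a gain, while a tiny drift that oscillates with the effect can remove it. The proof is in Section C.

### 3.5 Small concurrent control arms

The limiting efficiency ratio $\{(1+p)/q\}^{1/2}$ in Corollary 1 is unbounded as $q\to0$. In that regime the rate itself changes.

**Theorem 2.** *Let $q=n^{-\nu}$ with $0<\nu<1/(2s+1)$, and let $n_0/n\to\kappa\in(0,\infty)$. Let $r$ be positive and infinitely differentiable on $[0,1]$. Put*

$$\rho_*=(n\sqrt q)^{-2s/(4s+1)}.$$

*If $\rho_n/\rho_*\to\infty$, a valid rank test that does not use $r$ has power tending to one uniformly on $\mathcal A(r,\rho_n)$. If $\rho_n/\rho_*\to0$, then $\beta_n(r,\rho_n)\to\alpha$. Without historical data, the envelope tends to $\alpha$ whenever $\rho_n=o\{(nq)^{-2s/(4s+1)}\}$.*

Borrowing raises the effective sample size from $nq$, the size of the control arm, to the geometric mean of $nq$ and $n$. The proof is in Section D.

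### 3.6 Time-to-event data

With right censoring, the test can be applied to the observed event times. The proof of Proposition 1 applies if censoring is independent and has the same law in the two randomized arms. Historical censoring may be arbitrary. Our optimality statements concern uncensored outcomes.

## 4 Design Calculations

The best design without borrowing has $p=1/2$ and information $1/4$. By Corollary 1, the supremum with borrowing is $\max_pp\sqrt{1-p^2}=1/2$, at $p=1/\sqrt2$. **A large historical sample can therefore halve the trial, and no valid method does better.** The concurrent control arm falls from 50% to about 15% of the original trial size.

Table 1 evaluates (3) at the design ratios of the lung cancer example of Alt et al. (2026), namely $p=2/3$ and $\kappa=343/104$. Here $\iota(\mu)^2/a^2=(1+5\mu)/(1+\mu)$.

| Historical sample | $\mathcal I/a$ |
|---|---|
| None | 1 |
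| Exchangeable, reduced to the size of the trial | 1.73 |
| Half exchangeable, any smooth $r\ge1/2$ | > 1.86 |
| Hazard ratio 2, $r(x)=2(1-x)$ | 1.87 |
| Exchangeable | 2.02 |

*Table 1. Asymptotic relative efficiency under strict type I error control. These are limits, not finite-sample figures for that trial.*

## 5 Discussion

Formula (3) gives the value of historical controls to an analyst who assumes nothing about them under the null and specifies no shape for the effect. It bounds every decision rule that is calibrated to be valid, including any rule built from the NP-LEAP posterior.

The results concern the hypothesis of no treatment effect. They do not shorten intervals for a prespecified contrast, such as 12-month survival, and they do not give the limit law of the NP-LEAP posterior. The gain reflects the analyst's ignorance of the control distribution, whose fine structure the historical sample helps to learn.

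Under rough drift the test keeps its level but may lose power. Spending part of $\alpha$ on a trial-only test limits that loss. As in the classical exact theory, the weights depend on $s$, $R$ and $\rho$. Adaptation to these quantities and the inclusion of covariates are natural next steps.

# Supplementary Material

## A Auxiliary lemmas

In proving lower bounds on power, we work along an arbitrary sequence of alternatives and suppress the index $n$. Write $\kappa_n=n_0/n$. Constants $C$ do not depend on $n$.

Since the tests use only ranks, we may take the trial outcomes to be uniform, with order statistics $X_{(i)}$, and the historical density to be (2). As $1-pu$ is a probability density, $\int|u|\le2/p$. Together with $\|u^{(s)}\|\le R$, this bounds $u$ in $\mathcal W^s$, and hence in supremum norm. It follows that $Z$ is bounded away from $0$ and $\infty$, and that $h$ is bounded in $\mathcal W^s$ on compact subintervals.

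Let $\chi_n=X_{(i)}$ on $I_i$. The quantile process $\sqrt n(\chi_n-\mathrm{id})$ converges weakly in supremum norm to a Brownian bridge. Let $\mathcal G$ be generated by the outcomes and the auxiliary variables of Lemma 2, but not the labels. Write $\xi=\bar u+\varepsilon$, where $\bar u=u\circ\chi_n$. Given $\mathcal G$, the $\varepsilon_i$ are independent and centered, with

$$\operatorname{Var}(\varepsilon_i\mid\mathcal G)=(1+q\bar u_i)(1-p\bar u_i)/a.\tag{6}$$

Call an orthogonal projection $P$ *regular* if its range has an orthonormal basis $(g_l)$ with $\sum_lg_l(x)^2\le C\Omega$. Equivalently, $\|g\|_\infty^2\le C\Omega\|g\|^2$ on the range.

Suppose that a centered step function $e$ has covariance matrix at most $\operatorname{diag}(v_i)$. Cauchy–Schwarz on each $I_i$ gives

$$E\langle e,g\rangle^2\le\frac1n\int vg^2,\qquad E\|Pe\|^2\le\frac{C\Omega}{n}\int_Bv,\tag{7}$$

for fixed $g$, and for regular $P$ whose range is supported in $B$.

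**Lemma 1.** *Let $g$ belong to $\mathcal W^1$ on an interval, and extend it by constants to $\mathbb R$. Let $\chi,\tilde\chi:[0,1]\to\mathbb R$ be measurable, with $\tilde\chi$ increasing with slope at least $1/2$. Then*

$$\|g\circ\chi-g\circ\tilde\chi\|\le2\|\chi-\tilde\chi\|_\infty\|g'\|.$$

*Proof.* With $d=\|\chi-\tilde\chi\|_\infty$, the squared difference at $x$ is at most $d\int_{|y-\tilde\chi(x)|\le d}g'(y)^2dy$. For each $y$, the relevant $x$ form a set of measure at most $4d$. Integrate in $x$. ∎

In particular,

$$\|\bar u-u\|=O_P(n^{-1/2}).\tag{8}$$

The next lemma is a quantitative form of the geometric approximation to spacing frequencies (Holst and Rao, 1980).

**Lemma 2.** *Suppose that $h$ is bounded in $\mathcal W^1$ on a neighborhood in $[0,1]$ of a compact interval $B$. Let $P$ be regular with range supported in $B$, and let $\Omega\le C\sqrt n$. The data can be constructed jointly with a step function $\eta$ such that*

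$$\|P(M-\kappa_nh-\eta)\|=O_P(n^{-1/2}\log n).$$

*The $\eta_i$ are independent and centered, with bounded fourth moments. When $I_i$ meets $B$, their variances are $m_i(1+m_i)$, where $m_i=\kappa_nh(i/n)$.*

*Proof.* Put $\epsilon_n=n^{-1/2}\log n$. All estimates below concern indices for which $I_i$ meets $B$; set $\eta_i=0$ for the others. Represent the $n+1$ uniform spacings as $E_i/\Sigma$, where the $E_i$ are independent standard exponentials with sum $\Sigma$. Then $\max_iE_i=O_P(\log n)$ and $n/\Sigma=1+O_P(n^{-1/2})$.

Let $p_i$ be the mass that $h$ gives to the $i$th spacing. Take independent unit Poisson processes $N_i$, and set $M_i'=N_i(n_0p_i)$. Obtain $M$ by adding or randomly deleting $O_P(\sqrt n)$ historical patients to bring the total to $n_0$.

Given $(E_i)$ and the Poisson total, $M-M'$ is multinomial up to sign. Its means are uniformly $O_P(\epsilon_n)$, and its covariance is dominated by the diagonal matrix of their absolute values. By (7) and $\Omega/n\le C\epsilon_n$, we get $\|P(M-M')\|=O_P(\epsilon_n)$.

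Set $\eta_i=N_i(m_iE_i)-m_i$. These are independent centered geometric variables with the stated moments. Given $(E_i)$, the differences $M_i'-m_i-\eta_i$ are independent, with means $d_i$ and variances $|d_i|$. By the mean value theorem,

$$d_i=\kappa_nE_i\{h(x_i)\,n/\Sigma-h(i/n)\}$$

for some $x_i$ in the $i$th spacing. Lemma 1 gives $\|d\|_{L^2(B)}=O_P(\epsilon_n)$ and $\|m-\kappa_nh\|_{L^2(B)}=O(1/n)$. Another use of (7) completes the proof. ∎

**Lemma 3.** *Let $\varepsilon_i$ be independent, centered and uniformly bounded, with variances bounded away from zero. Let $(Q_{ii'})$ be symmetric, and let*

$$U(\varepsilon)=\sum_{i\ne i'}Q_{ii'}\varepsilon_i\varepsilon_{i'}-\sum_i\ell_i\varepsilon_i$$

*have variance $\sigma^2$. If $\|(Q_{ii'})\|_{\rm op}+\max_i|\ell_i|=o(\sigma)$, then $U/\sigma\Rightarrow N(0,1)$.*

*Proof.* Deleting the diagonal at most doubles the operator norm, which also bounds each row norm. So the squared coefficients involving any one variable sum to $o(\sigma^2)$.

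Mossel et al. (2010, Theorem 2.1) show that, under this condition, the distribution function of a multilinear polynomial of bounded degree changes uniformly by $o(1)$ when its inputs are replaced by Gaussians. The inputs need only be independent and standardized, with bounded third moments.

For Gaussian inputs, diagonalization gives $U=\sum_k\{\lambda_k(G_k^2-1)+\lambda'_kG_k\}$ with $\max_k|\lambda_k|=o(\sigma)$. Every cumulant of $U/\sigma$ of order at least three then tends to zero. ∎

## B Proof of Theorem 1(a)

Fix $K$ and $\delta$, and let $B=[\delta,1-\delta]$. We repeatedly use

$$\rho^2\asymp\Omega^{-2s}\asymp\sqrt\Omega/n,\qquad \Omega\le Cn^{2/5},\qquad \|u\|\ge\rho\gg n^{-1/2}\log n .$$

### B.1 Operator form

Let $W$ have eigenvalues $w_k$ in the basis $(e_{jk})$. Let $V_j$ be its restriction to the borrowing indices of block $j$. Then $T=\langle\xi,Q\xi\rangle-\langle\xi,LM\rangle$, where

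$$L=\sum_jc(\hat\mu_j)V_j,\qquad Q=W-p\sum_j\hat\mu_jc(\hat\mu_j)V_j .\tag{9}$$

These operators are $\mathcal G$-measurable. The $V_j$ are nonrandom, $0\le c\le2/q$, and $\frac q{1+p}W\preceq Q\preceq W$. From (4),

$$\langle u,Wu\rangle\ge\|u\|^2-\frac{\rho^2}{4s+1},\qquad \operatorname{tr}W^2\sim\frac\Omega\pi\,\frac{8s^2}{(2s+1)(4s+1)}.\tag{10}$$

A function $g$ in the range of $W$ satisfies $\|g^{(s)}\|\le\Omega^s\|g\|$ on each block. Sobolev interpolation gives $\|g'\|\le C\Omega\|g\|$ and $\|g\|_\infty^2\le C\Omega\|g\|^2$ there. So the projection on this range is regular.

Let $S$ be the projection on step functions. For $g$ as above,

$$\|g-Sg\|^2\le C(\Omega/n)\|g\|^2 .\tag{11}$$

To see this, use the supremum bound on the at most $K$ intervals $I_i$ that straddle two blocks, and Poincaré's inequality on the rest.

### B.2 The historical term

By (4), $\|Lg\|^2\le C(\delta\Omega)^{-2s}\sum\omega_k^{2s}g_{jk}^2$, where the sum runs over borrowing indices. For $g=r$, this sum is the tail of a convergent series. For $g=r_n-r$, it tends to zero by assumption. Hence

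$$\|Lh\|=O(\rho),\qquad\|Lr_n\|=o(\rho).\tag{12}$$

Lemma 2 and (7) give

$$LM=\kappa_nLh+L\eta+o_P(\rho)\ \text{ in }L^2,\qquad\|L\eta\|+\|LM\|=O_P(\sqrt{\Omega/n}).\tag{13}$$

We claim that $\langle\bar u-u,L\eta\rangle=o_P(\rho^2)$. Fix $\epsilon>0$. By tightness, there are finitely many Lipschitz functions $g_l$ such that, for large $n$, with probability at least $1-\epsilon$, one of them is within $\epsilon$ of $\sqrt n(\chi_n-\mathrm{id})$.

Put $u_l=u\circ(\mathrm{id}+g_l/\sqrt n)$. These functions are nonrandom, and $\|u_l-u\|=O(n^{-1/2})$. So (7) gives $\langle u_l-u,L\eta\rangle=O_P(1/n)=o_P(\rho^2)$ for every $l$. For the approximating $l$, Lemma 1 gives

$$|\langle\bar u-u_l,L\eta\rangle|\le C\epsilon\, n^{-1/2}\|L\eta\|=\epsilon\,O_P(\rho^2).$$

This proves the claim.

Also $\langle u,L\eta\rangle=O_P(\|u\|/\sqrt n)$ by (7). Combining these facts with (8), (12) and (13),

$$\langle\bar u,Q\bar u\rangle-\langle\bar u,LM\rangle=\Gamma+o_P(\|u\|^2),\qquad \Gamma:=\langle u,Qu\rangle-\kappa_n\langle u,Lh\rangle.\tag{14}$$

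### B.3 Conditional distribution of the statistic

Put $Q_{ii'}=\langle1_{I_i},Q1_{I_{i'}}\rangle$ and $\ell_i=\langle1_{I_i},LM\rangle$. Then $\|(Q_{ii'})\|_{\rm op}\le1/n$. Regularity gives

$$0\le Q_{ii}\le C\Omega/n^2,\qquad \max_i|\ell_i|\le C\frac{\sqrt\Omega}{n}\|LM\|=o_P(\rho^2).$$

By (6)–(8), $\langle\varepsilon,Q\bar u\rangle=O_P(\|u\|/\sqrt n)$ and

$$\sum_iQ_{ii}(\varepsilon_i^2-1/a)=O_P(\Omega\|u\|/n+\Omega n^{-3/2}).$$

Both are $o_P(\|u\|^2)$. Let $T_0=\sum_iQ_{ii}/a$, and let $\xi^*$ be formed from the redrawn labels. Then

$$T-T_0=\Gamma+U(\varepsilon)+o_P(\|u\|^2),\qquad T^*-T_0=U(\xi^*)+o_P(\rho^2).\tag{15}$$

The conditional variance of $U(\xi^*)$ is

$$\sigma^2=\frac2{a^2}\sum_{i\ne i'}Q_{ii'}^2+\frac1a\sum_i\ell_i^2 .$$

By (11),

$$\sum_{i,i'}Q_{ii'}^2=n^{-2}\operatorname{tr}(SQS)^2=\{1+o(1)\}\,n^{-2}\operatorname{tr}Q^2,$$

and the diagonal contributes $O(\Omega^2/n^3)=o(\rho^4)$. Moreover $\sum_i\ell_i^2\le\|LM\|^2/n$. Thus $\sigma/\rho^2$ is bounded below, and bounded above in probability. Lemma 3 shows that the randomization $p$-value equals

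$$1-\Phi\{(T-T_0)/\sigma\}+o_P(1).$$

Passing to subsequences leaves two cases. Suppose first that $\|u\|/\rho\to\infty$. By (10) and (12), $\Gamma/\|u\|^2$ is eventually bounded below by a positive constant. Since $U(\varepsilon)=O_P(\rho^2)$, the power tends to one.

From now on, suppose that $\|u\|=O(\rho)$. Interpolation gives $\|u\|_\infty\to0$, so the variances in (6) tend uniformly to $1/a$. Lemma 3 and (15) yield

$$E(\phi_{K,\delta}\mid\mathcal G)=\Phi(\Gamma/\sigma-z_\alpha)+o_P(1).\tag{16}$$

### B.4 Mean and variance

Now $Z\to1$ and $h\to r$ uniformly on $B$. For $B_j\subset B$, the Glivenko–Cantelli theorem gives $\hat\mu_j\to\mu_j:=K\kappa\int_{B_j}r$ in probability. Let $\epsilon_K$ be the largest oscillation of $\kappa r$ on such a block. For fixed $\delta$, we have $\epsilon_K\to0$ as $K\to\infty$.

By (2) and (12),

$$\Gamma=\langle u,Qu\rangle+p\langle Lu,\kappa ru\rangle+o_P(\rho^2).$$

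Replacing $\kappa r$ by $\hat\mu_j$ on each block turns the two main terms into $\langle u,Wu\rangle$, by (9). The error is at most $\{2p\epsilon_K/q+o_P(1)\}\|u\|^2$. For large $K$, (10) therefore gives

$$\Gamma\ge\Big\{\frac{4s}{4s+1}-\frac{2p}q\epsilon_K-o_P(1)\Big\}\rho^2 .\tag{17}$$

For the variance, (12) and (13) give

$$\|LM\|^2=\sum_jc(\mu_j)^2\|V_j\eta\|^2+o_P(\Omega/n).$$

Put $\bar\mu_j=\mu_j+\epsilon_K$. By (7), the mean of $\|V_j\eta\|^2$ is at most $\{\bar\mu_j(1+\bar\mu_j)+o(1)\}\operatorname{tr}V_j^2/n$. It is a quadratic form in independent variables with bounded fourth moments, so its variance is at most $C\operatorname{tr}V_j^4/n^2=o(\Omega^2/n^2)$.

Each block carries the fraction $1/K$ of $\operatorname{tr}W^2$. The nonborrowing indices together carry a fraction $O(\delta+1/K)$. Hence

$$\frac{n^2\sigma^2}{\operatorname{tr}W^2}\le\frac1K\sum_{B_j\subset B}\left[\frac{2\{1-p\mu_jc(\mu_j)\}^2}{a^2}+\frac{c(\mu_j)^2\bar\mu_j(1+\bar\mu_j)}a\right]+C'(\delta+1/K)+o_P(1),$$

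where $C'$ depends only on $p$ and $s$. Direct substitution gives

$$\frac{2\{1-p\mu c(\mu)\}^2}{a^2}+\frac{c(\mu)^2\mu(1+\mu)}a=\frac2{\iota(\mu)^2}.$$

The nonrandom part of the variance bound thus tends to $2/\mathcal I^2$ as $K\to\infty$ and then $\delta\to0$. Finally, (10) and the definition of $\Omega$ give

$$\frac{4s}{4s+1}\,\frac{n\rho^2}{\sqrt{2\operatorname{tr}W^2}}\longrightarrow t .$$

Together with (16) and (17), this proves (a). ∎

## C Proofs of Theorem 1(b) and Proposition 2

We may give the analyst Poisson samples with means $n'$ and $\kappa n'$. Here $n'/n\to1$ slowly enough that the samples contain $n$ and $n_0$ observations with probability tending to one. A valid test applied to these observations, and made to accept if there are too few, remains valid and loses $o(1)$ power. We write $n$ for $n'$. If $\kappa=0$, use a small positive $\kappa$ and the continuity of $\mathcal I$.

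### C.1 The prior

Fix $\delta>0$ and a large integer $N$. Choose orthonormal functions $\varphi_1,\dots,\varphi_N$ on $[0,1]$ recursively. Take $\varphi_l$ in the span of $\cos(\pi kx)$, $1\le k\le l+2s$, with derivatives of orders $0,\dots,s-1$ vanishing at both endpoints. This is possible because there are only $2s+l-1$ linear constraints. Then $\int\varphi_l=0$ and $\|\varphi_l^{(s)}\|\le\{\pi(l+2s)\}^s$.

Let $\lambda_l\propto1-(l/N)^{2s}$ sum to one. Let $\psi=\sum_l\pm\sqrt{\lambda_l}\,\varphi_l$, with independent fair signs. Then $\|\psi\|=1$. As $N\to\infty$, Riemann sums give

$$N\sum_l\lambda_l^2\to\frac{2(2s+1)}{4s+1},\qquad E\|\psi^{(s)}\|^2\le\{1+o(1)\}\frac{(\pi N)^{2s}}{4s+1}.\tag{18}$$

Split $[0,1]$ into $J=\lfloor(1-\delta)\Omega/(\pi N)\rfloor$ equal cells. For each cell contained in $B=[\delta,1-\delta]$, let $\mu_j$ now denote the value of $\kappa r$ at its midpoint, and set

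$$\vartheta_j=\frac p{1+\mu_j},\qquad\tau_j^2=\frac{(1+\delta)\rho^2\,\mathcal I_\delta^2}{\iota(\mu_j)^2},\qquad\text{where }\ \mathcal I_\delta^{-2}=\int_B\iota(\kappa r)^{-2}.$$

On that cell put $\vartheta=\vartheta_j$ and $v(y)=\tau_j\psi_j(Jy-j+1)$, where the $\psi_j$ are independent copies of $\psi$. Put $v=\vartheta=0$ elsewhere. Each $v$ defines two triples.

- *Alternative.* The arms have densities $f_1=1+(1-\vartheta)v$ and $f_0=1-\vartheta v$, so that $F'=1+(p-\vartheta)v$. The historical density is proportional to $(r\circ F)f_0$.
- *Null.* Both arms have density $F'$, and $H$ is unchanged.

The map $F$ fixes the endpoints of every cell. The effect $u=(v/F')\circ F^{-1}$ has the same form as $v$, with $\psi_j$ replaced by

$$\frac{\psi_j}{1+e_j\psi_j}\circ\Big(\mathrm{id}+e_j\int_0^{\,\cdot}\psi_j\Big)^{-1},\qquad e_j=(p-\vartheta_j)\tau_j\to0 .$$

As $\psi$ takes finitely many values, this function differs from $\psi_j$ by $o(1)$ in $C^s$, uniformly. Its derivatives of order below $s$ still vanish at the endpoints. Hence $u\in\mathcal W^s$ and $\|u\|^2\sim(1+\delta)\rho^2$.

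By the law of large numbers and (18), $\|u^{(s)}\|^2$ converges in probability to a limit at most

$$(1+\delta)(1-\delta)^{2s}\{1+o_N(1)\}R^2 .$$

For large $N$ this is below $R^2$. The alternative then lies in $\mathcal A(r,\rho)$ with prior probability tending to one.

We next simplify the historical intensity. Since $\|F-\mathrm{id}\|_\infty\le C\rho/J$, Lemma 1 gives $\|r\circ F-r\|\le C\rho/J$, and the difference vanishes outside $B$. Poincaré's inequality on the cells gives $\int r\vartheta v=O(\rho/J)$. The normalizing constant of $H$ is therefore $1+O(\rho/J)$.

As $r$ is bounded below on $B$, the squared Hellinger distance between the historical intensity and $n\kappa rf_0$ is $O(n\rho^2/J^2)=o(1)$. We may use the latter intensity under both hypotheses, at a cost of $o(1)$ in total variation.

### C.2 The likelihood ratio

Under a reference law $P_*$, let the treated, control and historical outcomes be independent Poisson processes with intensities $np$, $nq$ and $n\kappa r$. On cell $j$, the alternative and the null multiply these by $1+\mathbf d^1v$ and $1+\mathbf d^0v$, where

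$$\mathbf d^1=(1-\vartheta_j,\,-\vartheta_j,\,-\vartheta_j),\qquad\mathbf d^0=(p-\vartheta_j,\,p-\vartheta_j,\,-\vartheta_j).$$

With weights $(p,q,\mu_j)$, the inner products of these vectors are

$$g_{11}=a+b(\mu_j),\qquad g_{10}=g_{00}=b(\mu_j).\tag{19}$$

Let $\Lambda_j^1$ and $\Lambda_j^0$ be the likelihood ratios on cell $j$ relative to $P_*$, averaged over $\psi_j$. These pairs are independent across cells and have mean one. Let $\mathsf m_j$ be the reference intensity of the three processes on the cell. For $k\le4$ and $t_1,\dots,t_k\in\{0,1\}$, the Poisson exponential formula gives

$$E_*\prod_{i=1}^k\Lambda_j^{t_i}=E\exp\int\Big\{\prod_i(1+\mathbf d^{t_i}v_i)-1-\sum_i\mathbf d^{t_i}v_i\Big\}\,d\mathsf m_j,\tag{20}$$

where the $v_i$ are built from independent copies $\psi^{[i]}$ of $\psi$.

The exponent has mean zero. Put $z_j=n\tau_j^2/J=O(J^{-1/2})$. Since $\tau_j\to0$ and $r$ is uniformly continuous on $B$, the exponent equals

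$$z_j\Big\{\sum_{i<i'}g_{t_it_{i'}}\langle\psi^{[i]},\psi^{[i']}\rangle+o(1)\Big\},$$

uniformly in $j$ and the signs. The inner products here are bounded and uncorrelated, with variance $\sum_l\lambda_l^2$. Expanding the exponential gives

$$E_*\prod_{i=1}^k\Lambda_j^{t_i}=1+\frac{z_j^2}2\sum_l\lambda_l^2\sum_{i<i'}g_{t_it_{i'}}^2+o(1/J).\tag{21}$$

The case $k=2$ gives the covariances. Since $\binom42-4\binom32+6\binom22=0$, formula (21) also gives $E_*(\Lambda_j^i-1)^4=o(1/J)$ for $i=0,1$. Lyapunov's theorem and a second-order expansion of the logarithm show that, under $P_*$,

$$\Big(\sum_j\log\Lambda_j^1,\ \sum_j\log\Lambda_j^0\Big)\Rightarrow\big(G_1-\sigma_1^2/2,\ G_0-\sigma_0^2/2\big).$$

Here $(G_1,G_0)$ is centered Gaussian with variances $\sigma_1^2$ and $\sigma_0^2$. By (19), its covariance is $\sigma_0^2$. Since $g_{11}^2-g_{00}^2=\iota(\mu_j)^2$,

$$\theta^2:=\sigma_1^2-\sigma_0^2=(1+\delta)^2\,\mathcal I_\delta^2\sum_l\lambda_l^2\ \lim_n\frac{n^2\rho^4}{2J}.$$

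The variable $G_1-G_0$ is independent of $G_0$. By Le Cam's third lemma, the log likelihood ratio of the alternative mixture to the null mixture converges under the null mixture to $N(-\theta^2/2,\theta^2)$.

A valid test has level $\alpha$ under the null mixture. The Neyman–Pearson lemma bounds its limiting average power, and hence its limiting minimum power, by $\Phi(\theta-z_\alpha)$. Finally,

$$t^2=\frac{\pi(2s+1)}{4s+1}\lim_n\frac{n^2\rho^4}\Omega .$$

By (18), $\theta\to t\,\mathcal I$ as $N\to\infty$ and then $\delta\to0$. This proves Theorem 1(b). ∎

### C.3 Proof of Proposition 2

The trial-only test attains the stated limit, by Theorem 1(a) with $n_0=0$.

For the converse, use the construction above with $\mu_j=0$ and $\mathcal I_\delta$ computed at $\kappa=0$. Then $\vartheta_j=p$, $F=\mathrm{id}$ and $u=v$. Take $H$ uniform under both hypotheses.

The drift is proportional to $1/(1-pv)$. It tends uniformly to one, and its $s$th derivative has norm $p\|v^{(s)}\|+o(1)$, which is below $pR$ with probability tending to one. The historical data are now independent noise with the same law under both hypotheses. Section C.2, with the historical process omitted, gives the bound $\Phi(ta-z_\alpha)$. ∎

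## D Proof of Theorem 2

Put $\Omega=\rho_*^{-1/s}$ and $\Omega_1=nq\rho_*^2$. Then

$$\rho_*^2=\frac{\sqrt\Omega}{n\sqrt q},\qquad\Omega\le n^{2/5},\qquad\Omega_1=\sqrt{q\Omega}.$$

The condition on $\nu$ makes $\Omega_1$ a positive power of $n$.

### D.1 The test

Choose an integer $s'\ge s$ with $\Omega_1^{-s'}=o(\rho_*)$. Let $P_1$ and $P_2$ project on piecewise polynomials of degree below $s'$, on nested dyadic partitions with about $\Omega_1$ and $\Omega$ cells. The projection $\Delta=P_2-P_1$ is regular. Taylor approximation gives

$$\|u-P_2u\|=O(\rho_*),\qquad\|\Delta r\|=o(\rho_*).$$

Reject if either $T_1=\|P_1\xi\|$ or $T_2=-\langle\xi,\Delta M\rangle$ has randomization $p$-value at most $\alpha/2$. This test is valid. Consider alternatives with $\|u\|/\rho_*\to\infty$. By (6), each $\xi_i$ has conditional variance at most $C/q$, for both the actual and the redrawn labels.

By (7) and (8), $T_1=\|P_1u\|+O_P(\rho_*)$. Its critical value is $O(\rho_*)$ by Markov's inequality. The power therefore tends to one along subsequences on which $\|P_1u\|/\|u\|$ stays away from zero. It remains to treat the case $\|\Delta u-u\|=o(\|u\|)$.

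Lemma 2 with $B=[0,1]$ gives

$$\Delta M=-\frac{p\kappa_n}Z\,\Delta(ru)+\Delta\eta+o_P(\rho_*),\qquad\|\Delta M\|=O_P\big(\|u\|+\sqrt{\Omega/n}\big).$$

Under either law of the labels, the conditional standard deviation of $T_2$ is at most

$$\frac{C\|\Delta M\|}{\sqrt{nq}}=O_P\Big(\frac{\|u\|\rho_*}{\sqrt{\Omega_1}}+\rho_*^2\Big)=o_P(\|u\|^2).$$

Its randomization mean is zero. By (7) and (8), its actual conditional mean is

$$-\langle\bar u,\Delta M\rangle=\frac{p\kappa_n}Z\int ru^2+o_P(\|u\|^2).$$

Since $\min r>0$ and $\kappa>0$, Chebyshev's inequality shows that the power tends to one.

### D.2 The converse

By monotonicity, it suffices to take $\rho=\epsilon\rho_*$ and let $\epsilon\to0$ at the end. Use the construction of Section C.1 on all of $[0,1]$, with

$$\psi=\pm\varphi_1,\qquad\tau_j=2\rho,\qquad\vartheta=0,\qquad J=\lfloor c_0\rho^{-1/s}\rfloor .$$

For small $c_0$ and large $n$, all the alternatives belong to $\mathcal A(r,\rho)$. Put $z=4n\rho^2/J$. Then $Jqz^2\asymp\epsilon^{4+1/s}$ and $Jq\to\infty$, so $z\to0$. In particular $n\rho^2/J^2\to0$. The historical process can thus be replaced by one with intensity $n\kappa r$, which carries no information.

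Now $g_{11}=p$ and $g_{10}=g_{00}=p^2$. Formula (20) gives

$$E_*(\Lambda_j^1-\Lambda_j^0)^2=\cosh(pz)-\cosh(p^2z)\le Cqz^2 .$$

If the cell contains $n_j$ trial outcomes, the arithmetic–geometric mean inequality gives $\Lambda_j^0\ge(1-C\rho^2)^{n_j/2}$. The variable $n_j$ is Poisson with mean $n/J=o(\rho^{-2})$. Hence $P_*(\Lambda_j^0<1/2)\le e^{-c_1/\rho^2}$ for some $c_1>0$. Moreover,

$$\Big(\sqrt{\Lambda_j^1}-\sqrt{\Lambda_j^0}\Big)^2\le2(\Lambda_j^1-\Lambda_j^0)^2+|\Lambda_j^1-\Lambda_j^0|\,1\{\Lambda_j^0<1/2\}.$$

Apply Cauchy–Schwarz to the last term and sum over cells. The squared Hellinger distance between the two mixtures is at most $C\epsilon^{4+1/s}+o(1)$. Letting $\epsilon\to0$ bounds the limiting power by $\alpha$, which the constant test attains.

Without historical data, take $\vartheta=p$ instead. Then $\Lambda_j^0=1$ and $E_*(\Lambda_j^1-1)^2=\cosh(az)-1$. The sum over cells tends to zero whenever $(nq)^2\rho^{4+1/s}\to0$, which proves the last assertion. ∎
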